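# The sharp small-gain constant for predictor feedback without restriction on delay rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact $L^2$ gain $\gamma$ of an arbitrary measurable perturbation of a nominal delay. The best previous bound was $\gamma^2\le 7/4$. We deduce a robustness criterion for linear predictor feedback that also covers time-varying plants, and we prove that its constant is best possible in that class. We also answer a question of Karafyllis and Krstic: for every single-input time-invariant loop that a constant delay error can destabilize, a time-varying error of strictly smaller amplitude destroys stability.

## 1. Problem and results

Consider
$$\dot x(t)=A(t)x(t)+B(t)u(t-r-\delta(t)),\qquad |\delta(t)|\le\varepsilon\le r,\tag{1}$$
with $\delta$ measurable, under the predictor feedback
$$u(t)=K(t)p(t),\qquad p(t)=\Phi(t+r,t)x(t)+\int_t^{t+r}\Phi(t+r,s)B(s)u(s-r)\,ds.\tag{2}$$
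Here $A,B$ are bounded and measurable, $K$ is bounded and Lipschitz, and $\Phi$ is the transition matrix of $A$. Put
$$F(t)=A(t+r)+B(t+r)K(t),\qquad G(t)=\Phi(t+r,t)B(t),$$
and assume that $\dot p=Fp$ is uniformly exponentially stable.

Let $N(t)=|x(t)|+\max_{t-r-\varepsilon\le s\le t}|u(s)|$. The loop is *robustly stable* if there are $Q,\sigma>0$ such that $N(t)\le Qe^{-\sigma t}N(0)$ for all such $\delta$ and all continuous initial data satisfying (2) at $t=0$.

Let $\mathcal H$ be the operator $w\mapsto \frac{d}{dt}(Kp)$ on $L^2(0,\infty)$, where $\dot p=Fp+Gw$ and $p(0)=0$. Define
$$h=\inf_D\|D\mathcal HD^{-1}\|,$$
with the infimum over constant invertible matrices. For time-invariant (LTI) data,
$$h=\inf_D\big\|DK\,s(sI-A-BK)^{-1}e^{Ar}BD^{-1}\big\|_{H^\infty}.$$

### Previous results

For LTI data, Karafyllis and Krstic [1, Theorem 2.1] proved robust stability if
$$\Theta|GK|\big(e^{|F|\varepsilon}-e^{-\lambda\varepsilon}\big)<\lambda,\qquad\text{where } |e^{Ft}|\le\Theta e^{-\lambda t},\ \lambda>0.\tag{3}$$
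For scalar plants they gave the condition
$$2|GK|\big(1-e^{-|F|\varepsilon}\big)<|F|.\tag{4}$$
In their example this is about half of the constant-delay margin. They asked whether the gap comes from their method or from the variation of the delay.

Lhachemi, Prieur and Shorten [2] gave an LMI condition for the same loop. It can hold only when $\varepsilon h\le1/\sqrt2$ (Section 4).

The best $L^2$ small-gain bound known to me is due to Shustin and Fridman [3]. Define
$$(\mathcal D_\delta v)(t)=\int_{t-\delta(t)}^t v(s)\,ds,\qquad \gamma=\sup_{|\delta|\le1}\|\mathcal D_\delta\|_{L^2(\mathbb R)\to L^2(\mathbb R)}.$$
They proved $\gamma^2\le7/4$, which leads to the condition $\varepsilon h<2/\sqrt7\approx0.756$. As I recall, they also give an example showing $\gamma^2\ge3/2$.

### New results

**Theorem 1 (exact gain).** *For scalar or vector signals, the supremum defining $\gamma$ is attained by $\delta(t)=\operatorname{sgn}t$. Let $T$ be convolution with $k(t)=(1-|t|)_+$, and let $I=[-\frac12,\frac12]$. Then $\gamma^2$ is the unique $z>1$ with*
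$$\big\|\mathbf 1_I\,T(z-T)^{-1}\mathbf 1_I\big\|=1.$$
*Moreover $1.52<\gamma^2<25/16$, so $1.232<\gamma<1.25$.*

**Theorem 2 (sharp robustness criterion).**

*(a) The loop (1)–(2) is robustly stable if $\varepsilon h<1/\gamma$, and in particular if $\varepsilon h\le4/5$.*

*(b) The constant is best possible. For every $\kappa>1/\gamma$ there is a scalar loop with periodic coefficients and $\varepsilon h<\kappa$ that has a nonzero periodic solution for some periodic $\delta$ with values $\pm\varepsilon$.*

For LTI loops, let $\varepsilon_{\rm var}$ be the supremum of the $\varepsilon\le r$ that give robust stability. Let $\varepsilon_{\rm con}$ be the infimum of $|\delta|$ over the constants $\delta\in[-r,r]$ for which the loop is not exponentially stable, with $\inf\emptyset=\infty$.

**Theorem 3 (variation always costs).** *For every single-input LTI loop with $\varepsilon_{\rm con}<\infty$, we have $\varepsilon_{\rm var}<\varepsilon_{\rm con}$.*

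Individual examples of destabilization by a varying delay are well known, for instance [4]. Theorem 3 shows that it occurs in every such loop.

**Corollary 4.** *Fix a scalar LTI plant with $A>0$ and a gain with $A+BK<0$. Then $h=|BK|e^{Ar}$ and, as $r\to\infty$,*
$$0.8<1/\gamma\le h\varepsilon_{\rm var}<h\varepsilon_{\rm con}=1+o(1).$$
*Condition (4) reaches only $h\varepsilon=\frac12+o(1)$.*

Thus both of the causes suggested in [1] contribute to the gap.

## 2. Proof of Theorem 1

Let $S$ be convolution with $\mathbf 1_I$. It is self-adjoint and injective, $S^2=T$, and $0\le T\le1$. Put
$$m_*=1+\mathbf 1_I,\qquad \Lambda_*=\|Sm_*S\|.$$
A change of variables gives $\|\mathcal D_{\rm sgn}v\|^2=\int m_*|Sv|^2$, so $\|\mathcal D_{\rm sgn}\|^2=\Lambda_*$. We first estimate $\Lambda_*$ and then prove that $\gamma^2\le\Lambda_*$.

### 2.1 The number $\Lambda_*$

We use the Birman–Schwinger argument. Since $Sm_*S=T+S\mathbf 1_IS$, for $z>1$ we have
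$$\Lambda_*\le z\iff\|R(z)\|\le1,\qquad R(z)=\mathbf 1_IT(z-T)^{-1}\mathbf 1_I=\sum_{j\ge1}z^{-j}T_j,$$
where $T_j=\mathbf 1_IT^j\mathbf 1_I$. The function $\|R(z)\|$ is continuous and strictly decreasing.

Let $M_n$ be the $n$-fold convolution of $\mathbf 1_I$, the centered B-spline. We use these standard values.

| $j$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $b_j=\langle T_j1,1\rangle=M_{2j+2}(0)$ | $2/3$ | $11/20$ | $151/315$ | $15619/36288$ |
| $\int_0^1M_{2j}$ | $1/2$ | $11/24$ | $151/360$ | $15619/40320$ |

*Lower bound.* The sequence $b_j$ is log-convex by Cauchy–Schwarz, and $b_4/b_3>0.89$. At $z=1.52$ this gives
$$\|R(z)\|\ge\frac{b_1}z+\frac{b_2}{z^2}+\frac{b_3}{z^2(z-0.89)}>1.005.$$

*Upper bound.* For $\phi=1-\frac43t^2$ on $I$, we have $T_1\phi=\frac{49}{72}-t^2+\frac29t^4\le\frac{49}{72}\phi$. Schur's test gives $\|T_1\|<0.681$.

Each $T_j$ is positive semidefinite and has a nonnegative even top eigenfunction. Its norm is therefore at most its trace on even functions, which is $\frac12\big(M_{2j}(0)+\int_0^1M_{2j}\big)$. Hence $\|T_2\|\le0.5625$, $\|T_3\|<0.485$, and $\|T_j\|\le\|T_4\|<0.434$ for $j\ge4$. It follows that
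$$\|R(25/16)\|\le0.681(0.64)+0.5625(0.64)^2+0.485(0.64)^3+0.434\frac{(0.64)^4}{0.36}<0.996.$$

Thus $1.52<\Lambda_*<25/16$ and $\|R(\Lambda_*)\|=1$.

### 2.2 An extremal problem

Call a weight $m$ *admissible* on a compact interval if it vanishes outside the interval and, on the interval,
$$0\le m\le2,\qquad m=1+X'\quad\text{for some Lipschitz }X\text{ with }0\le X\le1.$$

Given $|\delta|\le1$, put $\chi=\mathbf 1_{\{\delta\ge0\}}$. Then $|\mathcal D_\delta v(t)|$ is at most $(S|v|)(t-\frac12)$ where $\chi=1$, and at most $(S|v|)(t+\frac12)$ elsewhere. Hence
$$\|\mathcal D_\delta v\|^2\le\int\big(1+\chi(t+\tfrac12)-\chi(t-\tfrac12)\big)(S|v|)^2\,dt.$$
The weight here is $1+(S\chi)'$, so its restriction to any compact interval is admissible. By monotone convergence, it suffices to prove $\|SmS\|\le\Lambda_*$ for every admissible $m$.

Suppose this fails on some interval. The admissible weights on it form a weak-* compact set. Along a weak-* convergent sequence, the kernels of $SmS$ converge pointwise and boundedly on a fixed compact set, hence in Hilbert–Schmidt norm. So there is a maximizer $m$, with
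$$\Lambda:=\|SmS\|>\Lambda_*>1.52.$$
Take a top eigenfunction $v\ge0$, and put $g=Sv$ and $\mu=mg$. Writing $\mu[a,b]=\int_a^b\mu$, we have $g\in C^{1,1}$ and
$$\begin{aligned}\Lambda g&=T\mu,\\ \Lambda g'(t)&=\mu[t,t+1]-\mu[t-1,t],\\ \Lambda g''(t)&=\mu(t+1)+\mu(t-1)-2\mu(t)\quad\text{a.e.}\end{aligned}\tag{5}$$

Split $\operatorname{supp}\mu$ at its complementary intervals of length at least $1$. Distinct pieces do not interact through $T$. The restriction of $m$ to the convex hull of one piece therefore still has eigenvalue $\Lambda$, with that piece as its $\mu$. It is still a maximizer, because admissible weights can be extended by the value $1$. After a translation we may thus assume:

**(C)** The interval is $[0,L]$. Both endpoints belong to $\operatorname{supp}\mu$, and every component of $[0,L]\setminus\operatorname{supp}\mu$ has length less than $1$.

In particular $g>0$ on $[0,L]$. Also $L>1$, since otherwise $m$ lies below a translate of $m_*$.

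**Optimality conditions.** Suppose $m+\sigma$ is admissible. The operator $Y=\Lambda-S(m+\sigma)S$ satisfies $0\le Y\le\Lambda$, so $\|Yv\|^2\le\Lambda\langle Yv,v\rangle$. Since $Yv=-S(\sigma g)$, this says
$$\Lambda\int\sigma g^2+\|S(\sigma g)\|^2\le0.\tag{6}$$

In particular, with $g$ fixed, the pair $(X(0),m)\in\mathbb R\times\{0\le m\le2\}$ maximizes $\int mg^2$ under the constraint $0\le X\le1$ in $C[0,L]$. The choice $X\equiv\frac12$ satisfies this constraint strictly. The convex Lagrange multiplier theorem [5, §8.3] then gives nonnegative measures $\alpha$ on $\{X=0\}$ and $\beta$ on $\{X=1\}$ such that our pair maximizes
$$\int mg^2+\int X\,d(\alpha-\beta)$$
without the constraint on $X$.

Varying $X(0)$ shows that $\alpha-\beta$ has total mass zero. With $\Pi(t)=(\alpha-\beta)([0,t])$, the functional is therefore $\int m(g^2-\Pi)$ plus a constant. We obtain:

**(P)** Almost everywhere, $m=2$ where $g^2>\Pi$ and $m=0$ where $g^2<\Pi$. The function $\Pi$ is nondecreasing on intervals where $X<1$ and nonincreasing on intervals where $X>0$.

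If $X(0)>0$, then $\Pi\le0<g^2$ and $X'=1$ for as long as $X>0$. This forces $L\le1$. So $X(0)=0$. The problem is invariant under the reflection $X(t)\mapsto1-X(L-t)$, so also $X(L)=1$.

### 2.3 The structure of excursions

An *excursion* is a component $J$ of $\{0<X<1\}$. By (P), $\Pi$ is constant on $J$.

**Lemma.** *On each excursion, $m$ takes the values $2,0,2$ on three consecutive intervals, some of which may be empty.*

*Proof.* Let $Z=\{t\in J:g^2=\Pi\}$. Suppose $m$ is neither a.e. $0$ nor a.e. $2$ on $Z$. Then there is a small nonzero $\sigma$ of integral zero, vanishing off a compact subset of $Z$, with $m+\sigma$ admissible. Since $\int\sigma g^2=0$ and $S$ is injective, this contradicts (6). So $m$ is a.e. $0$ or a.e. $2$ on $Z$, and $m\in\{0,2\}$ a.e. on $J$.

Next we show that $\{m=0\}\cap J$ is open up to a null set. This is clear if $m=2$ a.e. on $Z$. Otherwise $m=0$ a.e. on $Z$, and $Z$ contains a compact set $Z'$ of positive measure. It is then enough to show that the components of $\{g^2>\Pi\}\cap J$ are locally finite in $J$.

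If they are not, some components $U_j$ shrink to a point $t_0\in J$. For large $j$, the perturbation
$$\sigma_j=2\frac{|U_j|}{|Z'|}\mathbf 1_{Z'}-2\cdot\mathbf 1_{U_j}$$
is allowed in (6). Since $g^2\in C^{1,1}$ equals $\Pi$ at both ends of $U_j$, we have $\int\sigma_jg^2=O(|U_j|^3)$. On the other hand, in $L^2$,
$$\frac{S(\sigma_jg)}{2|U_j|}\longrightarrow\sqrt\Pi\left(\frac{S\mathbf 1_{Z'}}{|Z'|}-\mathbf 1_{t_0+I}\right).$$
The limit is nonzero because $S\mathbf 1_{Z'}$ is continuous. This contradicts (6).

It remains to exclude two subintervals of $J$ on which $m=0$ and between which $m$ has positive mass. Let $\mu_1$ be the part of $\mu$ between them, and put $\mu_2=\mu-\mu_1$. Translate that part of both $m$ and $\mu$ by a small $\eta$ of either sign. This gives an admissible $m_\eta$ and a function $\mu_\eta$.

The norm of $\mu_\eta/\sqrt{m_\eta}$, taken to be zero where $m_\eta=0$, does not depend on $\eta$. Also $\|\sqrt{m_\eta}\,T\sqrt{m_\eta}\|=\|Sm_\eta S\|\le\Lambda$. Therefore
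$$\langle T\mu_\eta,\mu_\eta\rangle\le\Lambda\int mg^2=\langle T\mu,\mu\rangle.$$
The left side is a constant plus $2\iint k(t+\eta-s)\mu_1(t)\mu_2(s)\,dt\,ds$. This is convex for small $\eta$, because $k$ is convex on each half-line and the two supports are separated. Having an interior maximum, it is constant.

Thus $\mu_\eta/\sqrt{m_\eta}$ is an eigenfunction with eigenvalue $\Lambda$. Comparing the eigenvalue equations gives
$$T\mu_1(s-\eta)=T\mu_1(s)\quad\text{a.e. on }\{\mu_2>0\}.$$
Let $s_0=\min\operatorname{supp}\mu_1$. By (C), $\mu_2$ has positive mass in $(s_0-1,s_0)$, where $T\mu_1$ is strictly increasing. For small $\eta>0$ this is a contradiction. ∎

Call the intervals of the lemma *bursts* (where $m=2$) and *gaps* (where $m=0$). An excursion from $X=1$ to $X=0$ would be a single gap of length $1$, contrary to (C). So **no excursion goes from $1$ to $0$**.

### 2.4 The first burst

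Let $[0,a]$ be the maximal initial interval on which $X=0$, and normalize $g(a)=1$. On $(0,a)$ we have $m=1$, so $g^2=\Pi$ a.e. and $g$ is nondecreasing. Hence $\mu\le1$ on $(-\infty,a)$.

By (5), $\Lambda\le\frac12+\mu[a,a+1]$. So $\mu[a,a+1]>1\ge\mu[a-1,a]$, and $g'(a)>0$. By (P), every excursion from $0$ to $0$ contains a point where $g'\le0$, so such excursions cannot accumulate at $a$. Consequently an excursion starts at $a$, and it begins with a burst of some length $\ell\in(0,1]$.

For the rest of this subsection assume $\ell<1$, so that a gap follows. Move the origin to $a$. By (P), $g(\ell)=c\le g(0)=1$, where $c^2$ is the value of $\Pi$ on the excursion.

On the burst, (5) gives $g''\ge-\frac4\Lambda g\ge-\frac83g$. The function
$$\bar g(t)=1+\frac{4t(\ell-t)}{3-\ell^2}\le\frac3{3-\ell^2}\le\frac32$$
satisfies $\bar g''\le-\frac83\bar g$. Since $\frac83<\pi^2/\ell^2$, the maximum principle gives $g\le\bar g$ on $[0,\ell]$. Define
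$$\vartheta(\ell)=\frac1\ell\int_0^\ell\bar g=\frac13+\frac2{3-\ell^2},\qquad f(\ell)=\ell(2-\ell)\vartheta(\ell).$$
By the symmetry of $\bar g$,
$$\int_0^\ell2\bar g(t)k(t)\,dt=\int_0^\ell2\bar g(t)k(t-\ell)\,dt=f(\ell).$$
On $[0,1]$, the function $\vartheta$ is increasing and convex, $f$ increases to $4/3$, and $(2-\ell)\vartheta(\ell)$ is decreasing.

Suppose $0\le q\le1-\ell$, and suppose that $k(t)\le qk(t-\ell)$ for a.e. $t>\ell$ with $\mu(t)>0$. The weight $k(t)-qk(t-\ell)$ is nonnegative for $t\le\ell$. Integrating it against $\mu$ gives
$$(1-q)\Lambda\le\Lambda\big(g(0)-qg(\ell)\big)\le(1-q)f(\ell)+\tfrac12\big(1-q(1-\ell)^2\big).\tag{7}$$
The last term bounds the contribution of $t<0$, and it can be dropped if $a=0$.

The value $q=1-\ell$ is always allowed. So $a=0$ would give $\Lambda\le4/3$, and hence $a>0$. Since $\Pi$ is nondecreasing across the start of the excursion, $c\ge1$. We have proved:

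**(B)** If the first burst has length $\ell<1$, then $g=1$ at both its ends, $2\le\mu\le2\bar g\le3$ on it, and $\mu\le1$ to its left.

### 2.5 The first excursion ends at $X=1$

Otherwise it consists of a burst $(0,\ell)$ and a gap $(\ell,2\ell)$, with $\ell<1$.

*Case $\ell\le\frac12$.* The value $q=(1-2\ell)/(1-\ell)$ is allowed in (7). Since $\vartheta(\ell)\le35/33$,
$$\Lambda\le f(\ell)+\tfrac12(1-\ell)(3-2\ell)=\tfrac32-\tfrac\ell2+\ell(2-\ell)(\vartheta(\ell)-1)<\tfrac32.$$

*Case $\frac12\le\ell\le\frac23$.* Now $q=0$ is allowed, and
$$\Lambda\le f(\tfrac23)+\tfrac12=\tfrac{616}{621}+\tfrac12<\tfrac32.$$

*Case $\ell\ge\frac23$.* We have $g(\ell)=1$ and $g(2\ell)\le1$. Integrate $\mu$ against $k(t-\ell)-(1-\ell)k(t-2\ell)$, which is nonpositive for $t\ge2\ell$. By (B), $\int_0^\ell k(t-2\ell)\mu(t)\,dt\ge(1-\ell)^2$. Hence
$$\ell\Lambda\le f(\ell)+\tfrac12(1-\ell)^2-(1-\ell)^3\le f(\ell)+\tfrac1{54}.$$
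Dividing by $\ell$ gives $\Lambda\le\frac{308}{207}+\frac1{36}<1.516$.

Each case contradicts $\Lambda>1.52$.

### 2.6 Conclusion

The first excursion goes from $0$ to $1$. By reflection there is a last excursion, and it also goes from $0$ to $1$. No excursion goes from $1$ to $0$, so there is exactly one excursion.

If it has no gap, then $m$ lies below a translate of $m_*$, contradicting $\Lambda>\Lambda_*$. It therefore consists of a burst, a gap and a burst, of lengths $\ell,b,\ell'\in(0,1)$ with
$$\ell+\ell'=1+b.$$
By (B) and its reflection, $g=1$ at all four endpoints, $\mu\le3$ on the bursts, and $\mu\le1$ outside the excursion.

Apply (6) with $\sigma=2\big(\mathbf 1_{(\ell,\ell+\eta)}-\mathbf 1_{(\ell+b,\ell+b+\eta)}\big)$. As $\eta\downarrow0$,
$$\int\sigma g^2=2\eta^2\big(g'(\ell)-g'(\ell+b)\big)+o(\eta^2),\qquad\|S(\sigma g)\|^2=8b\eta^2+o(\eta^2).$$
Together with (5), this yields
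$$4b\le\int_\ell^{\ell+b}\big(\mu(t-1)+\mu(t+1)\big)dt\le6b-2\min(b,1-\ell)-2\min(b,1-\ell').$$
The two minima are positive and have sum at most $b$, so each is less than $b$. Their sum is then $(1-\ell)+(1-\ell')=1-b$, and hence $b\ge\frac12$.

Put $y=(1-b)/2\in(0,\frac14]$. By reflection assume $\ell\le\ell'$, so $\ell\le1-y$. Evaluating $\Lambda g=T\mu$ at $\ell$ gives
$$\Lambda\le f(\ell)+\tfrac12(1-\ell)^2+\tfrac32(1-b)^2.$$
The first two terms sum to $\frac12+\ell(2-\ell)(\vartheta(\ell)-\frac12)$, which increases with $\ell$. Therefore
$$\Lambda\le(1-y^2)\vartheta(1-y)+\tfrac{13}2y^2\le\vartheta(1-y)+\tfrac{11}2y^2.$$
The last expression is convex in $y$. Its values at $0$ and $\frac14$ are $\frac43$ and $\frac{15}{13}+\frac{11}{32}$, both below $\frac32$. This contradiction proves Theorem 1. ∎

## 3. Proof of Theorem 2

We use Artstein's reduction [6], as in [1]. Differentiating (2) shows that (1) is equivalent to
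$$\dot p=Fp+Gw,\qquad u=Kp,\qquad w(t)=u(t-r-\delta(t))-u(t-r).\tag{8}$$

**(a)** After a constant change of input coordinates, we may assume $\gamma\varepsilon\|\mathcal H\|<1$. Since $\dot u=(\dot K+KF)p+KGw$, the operator $\mathcal H$ is a bounded multiplication plus a Volterra operator with exponentially decaying kernel. By Young's inequality, $h_\sigma=\|e^{\sigma t}\mathcal He^{-\sigma t}\|$ tends to $\|\mathcal H\|$ as $\sigma\downarrow0$. Choose $\sigma>0$ below the decay rate of $F$ such that
$$\gamma\varepsilon e^{\sigma(r+\varepsilon)}h_\sigma<1.$$

Fix $t_1>0$ and write $\|\phi\|_\sigma=\|e^{\sigma t}\phi\|_{L^2(0,t_1)}$. Constants $C$ below do not depend on $t_1$, $\delta$ or the initial data.

On $[0,r+\varepsilon]$, Gronwall's inequality gives $|p|+|w|\le CN(0)$. For $r+\varepsilon\le t\le t_1$,
$$e^{\sigma t}|w(t)|\le e^{\sigma(r+\varepsilon)}\left|\int_{t-r-\delta(t)}^{t-r}e^{\sigma s}|\dot u(s)|\,ds\right|.$$
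The interval of integration lies in $[0,t_1]$ because $\varepsilon\le r$. Theorem 1, after translating and rescaling time, gives
$$\|w\|_\sigma\le CN(0)+\gamma\varepsilon e^{\sigma(r+\varepsilon)}\|\dot u\|_\sigma.$$
Causality of $\mathcal H$ gives
$$\|\dot u\|_\sigma\le CN(0)+h_\sigma\|w\|_\sigma.$$
Hence $\|w\|_\sigma\le CN(0)$. Variation of constants and Cauchy–Schwarz give $|p(t)|\le Ce^{-\sigma t}N(0)$. The same bound follows for $u=Kp$, and then for $x$ by (2).

**(b)** Take $\varepsilon=1$. Derivatives of functions in $C_c^\infty(\mathbb R)$ are dense in $L^2$. By Theorem 1 we can choose a real $U\in C_c^\infty$ such that
$$W(s)=U(s-\operatorname{sgn}s)-U(s)\quad\text{satisfies}\quad\|\dot U\|<\kappa\|W\|.$$
Choose $M\ge1$ with both supports in $(-M,M)$, and put $r=2M+2$. For small $\lambda>0$ define
$$\beta=\frac{1-e^{-\lambda}}{\|W\|^2},\qquad E(s)=1-e^\lambda\beta\int_s^MWU>0,\qquad b=\frac{e^\lambda\beta W}E.$$
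Then $E'=bUE$ and $E(M)=1$, so $E(s)=\exp\big(-\int_s^MbU\big)$.

Let $K$, $B$, $F$ be the $2r$-periodizations of $U$, $b(\cdot-r)$, $-\lambda\mathbf 1_{[M,M+1]}$, respectively. Set
$$A(t)=F(t-r)-B(t)K(t-r).$$
This agrees with the definition of $F$ in Section 1, and $\dot p=Fp$ is uniformly exponentially stable. For $|s|\le M$,
$$G(r+s)=e^{-\lambda}E(s)b(s)=\beta W(s),$$
and $G$ vanishes on the rest of the period.

For any input $w$, the state $p$ is a constant $p_j$ on $2jr+[-M,M]$. There $u(2jr+s)=p_jU(s)$, and $u$ vanishes off these intervals. Moreover,
$$p_{j+1}=e^{-\lambda}p_j+\beta\int_{-M}^MW(s)\,w(2jr+r+s)\,ds.$$
Cauchy–Schwarz and Young's inequality for sequences give
$$h\le\frac{\beta\|W\|\|\dot U\|}{1-e^{-\lambda}}=\frac{\|\dot U\|}{\|W\|}<\kappa.$$

Now take $\delta(t)=\operatorname{sgn}(t-r)$ on $[0,2r)$, extended periodically. In (8) we then have $w(2jr+r+s)=p_jW(s)$ for $|s|\le M$. Hence
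$$p_{j+1}=\big(e^{-\lambda}+\beta\|W\|^2\big)p_j=p_j,$$
which gives a nonzero periodic solution. ∎

## 4. Comparison with earlier criteria

In this section the data are LTI. Theorem 2(a) improves the condition obtained from [3] because $4/5>2/\sqrt7$.

**The LMI of [2] implies $\varepsilon h\le1/\sqrt2$.** That LMI requires, for some $P_1,Q\succ0$ and some $P_2,P_3$, negativity of the following form in $(\xi,\zeta,z)$:
$$2\operatorname{Re}\xi^*P_1\zeta+2\operatorname{Re}(P_2\xi+P_3\zeta)^*(F\xi-\zeta+GKz)+2\varepsilon\zeta^*Q\zeta-\varepsilon^{-1}z^*Qz.$$
Take $\xi=(i\omega-F)^{-1}GKz$ and $\zeta=i\omega\xi$. The first two terms vanish, so
$$\sqrt2\,\varepsilon\big\|Q^{1/2}s(sI-F)^{-1}GKQ^{-1/2}\big\|_{H^\infty}\le1.$$
This norm is at least $h$: take $D=(KQ^{-1}K^\top+\eta I)^{-1/2}$, note that $|DKQ^{-1/2}|\le1$, and let $\eta\downarrow0$. Subject to $\varepsilon\le r$, Theorem 2(a) therefore enlarges the range of [2] by more than 13% for every plant.

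**For a single input, (3) implies $\varepsilon h<0.79$.** Rescale time so that $\lambda=1$. Put $\nu=|F|\ge1$ and $c=\Theta|GK|=\Theta|G||K|$. Since $e^{\nu\varepsilon}-e^{-\varepsilon}\ge(\nu+1)\varepsilon$, it suffices to show that
$$|H(i\omega)|\le0.79\,c(\nu+1),\qquad H(s)=sK(sI-F)^{-1}G.$$

First let $0\le\omega\le\nu+1$. The real function $Ke^{Ft}G$ is bounded by $ce^{-t}$ in absolute value. By Cauchy–Schwarz,
$$|H(i\omega)|\le c\omega\max_\phi\int_0^\infty e^{-t}|\cos(\omega t+\phi)|\,dt\le c\omega\left(\frac12+\frac1{2\sqrt{1+4\omega^2}}\right)^{1/2}.$$
The right side increases with $\omega$. At $\omega=\nu+1\ge2$ it is at most $0.79\,c(\nu+1)$.

For $\omega\ge\nu+1$, separate the real and imaginary parts of $H(i\omega)=\sum_{j\ge0}KF^jG/(i\omega)^j$. With $\rho=\nu/(\nu+1)\in[\frac12,1)$,
$$|H(i\omega)|\le c\frac{\sqrt{1+\rho^2}}{1-\rho^2}=c(\nu+1)\frac{\sqrt{1+\rho^2}}{1+\rho}\le\frac{\sqrt5}3c(\nu+1).$$

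**For scalar plants with $A\ge0$, (4) implies $\varepsilon h<\ln2$.** Here $h=|BK|e^{Ar}\ge|F|$. With $\rho=h/|F|\ge1$, condition (4) reads $\varepsilon h<-\rho\ln(1-\frac1{2\rho})$. This bound decreases from $\ln2$ to $\frac12$ as $\rho$ increases.

For the example of [1] with $A=B=r=1$ and $K=-2$, we have $h=2e$ and the following amplitudes.

| Criterion | Tolerated $\varepsilon$ |
|---|---|
| Karafyllis–Krstic [1] | about $0.0965$ |
| Lhachemi–Prieur–Shorten [2] | at most $0.1301$ |
| Shustin–Fridman bound [3] | about $0.1390$ |
| Theorem 2(a) | more than $0.1471$ |

## 5. Proofs of Theorem 3 and Corollary 4

**Theorem 3.** Put $P(s)=K(sI-F)^{-1}G$. For constant $\delta$, the characteristic function of (8) is $\det(sI-F)\Delta_\delta(s)$, where
$$\Delta_\delta(s)=1-P(s)\big(e^{-s(r+\delta)}-e^{-sr}\big).$$
Exponential stability is equivalent to the absence of zeros in $\operatorname{Re}s\ge0$ [7, Chapter 7]. Such zeros lie in a fixed bounded set, and $\Delta_0\equiv1$ and $\Delta_\delta(0)=1$. By compactness and Rouché's theorem, there are $\omega>0$ and $\delta_*$ with
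$$|\delta_*|=\varepsilon_{\rm con}>0,\qquad\Delta_{\delta_*}(i\omega)=0.$$

Work on the circle of length $2\pi/\omega$, and put $u_0(t)=\cos\omega t$. Let $E_+$ be the set of $t$ at which $\delta_*$ maximizes $u_0(t-r-\delta)$ over $|\delta|\le\varepsilon_{\rm con}$. Define $E_-$ in the same way with minimization. These sets are closed, nonempty and disjoint. Since the circle is connected, some open interval misses both.

Choose a smooth real periodic $\xi$ that is negative on $E_+$ and positive on $E_-$. Only finitely many integers $j$ satisfy $\Delta_{\delta_*}(ij\omega)=0$. Distinct exponentials are linearly independent on every interval. So, by modifying $\xi$ on the interval just found, we can make its Fourier coefficients $\hat\xi_j$ vanish for all these $j$.

Let $u_1$ have Fourier coefficients $P(ij\omega)\hat\xi_j/\Delta_{\delta_*}(ij\omega)$, taken to be zero at the exceptional $j$. It is smooth and real. Put
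$$u=u_0+\eta u_1,\qquad y(t)=u(t-r-\delta_*)+\eta\xi(t).$$
Comparing Fourier coefficients shows that $u=Kp$, where $p$ is the periodic solution of
$$\dot p=Fp+G\big(y(t)-u(t-r)\big).\tag{9}$$

For small $\eta>0$ we claim that, for all $t$,
$$\min_{|\delta|\le\varepsilon_{\rm con}}u(t-r-\delta)<y(t)<\max_{|\delta|\le\varepsilon_{\rm con}}u(t-r-\delta).\tag{10}$$
The upper inequality is immediate where $\xi<0$. The compact set $\{\xi\ge0\}$ misses $E_+$, so on it the inequality holds with a uniform margin at $\eta=0$, and hence for small $\eta$. The lower inequality is symmetric.

By uniform continuity, (10) still holds with some $\varepsilon<\varepsilon_{\rm con}$ in place of $\varepsilon_{\rm con}$. Let $\delta(t)$ be the least $\delta\in[-\varepsilon,\varepsilon]$ with $u(t-r-\delta)=y(t)$. It exists by the intermediate value theorem. It is periodic and lower semicontinuous, hence measurable.

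With this delay, (9) is (8). The loop has a nonzero periodic solution, so $\varepsilon_{\rm var}\le\varepsilon<\varepsilon_{\rm con}$. ∎

**Corollary 4.** Put $\lambda=-F>0$, so that $P(s)=-h/(s+\lambda)$, and note that $h\to\infty$ as $r\to\infty$. The equation $\Delta_\delta(i\omega)=0$ reads
$$\lambda+i\omega=2ih\sin(\omega\delta/2)\,e^{-i\omega(r+\delta/2)}.$$
Taking moduli gives $h|\delta|>1$.

Conversely, for large $r$ and $\omega\in[\sqrt h,\sqrt h+2\pi/r]$, the moduli agree at
$$\delta(\omega)=\frac2\omega\arcsin\frac{|\lambda+i\omega|}{2h}=\frac{1+o(1)}h.$$
On this interval the phase $\arg(\lambda+i\omega)+\omega r+\omega\delta(\omega)/2$ increases by at least $2\pi$, so the arguments also agree somewhere. Hence $h\varepsilon_{\rm con}\to1$. The remaining assertions follow from Theorems 2(a) and 3 and Section 4. ∎

## 6. Scope

Theorem 2(b) uses periodic coefficients. The best constant for LTI plants alone is not determined here; by Theorem 2(a) and Corollary 4 it lies in $[1/\gamma,1]$. I do not claim that Theorem 2(a) contains (3) for several inputs, or (4) when $A<0$. Numerical tests that use more about a particular plant than the number $h$, such as [8], may certify larger amplitudes for that plant.
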